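\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\abv}{ABVASS$_{\mathbf 0}$}
\newcommand{\zero}{\mathbf 0}
\newcommand{\add}{\mathrel{{+}{=}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}

\begin{document}
\title[A Short Proof of Tower-Completeness]{A Short Proof of
Tower-Completeness for Lossy Branching VASS and Affine Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazi\'c and Schmitz proved that lossy reachability in branching vector
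addition systems is \Tower-complete, with or without alternation and full
zero tests. We give a simpler, self-contained proof. The lower bound
iterates one eight-rule transformation that trades a parameter $2^N$ for
$N$, and whose correctness comes down to the inequality of arithmetic and
geometric means. We also rederive the \Tower-completeness of affine linear
logic and the \Tower-hardness of multiplicative exponential linear logic.

\smallskip\noindent\textsc{Key Words.} Branching vector addition systems,
coverability, affine logic, non-elementary complexity.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about proof search in propositional linear logic
comes from counter systems whose executions are trees:
\begin{itemize}
\item Lincoln, Mitchell, Scedrov, and Shankar~\cite{LMSS} used them to
  show that the full logic is undecidable, and Kopylov~\cite{Kop} to show
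  that its affine variant is decidable;
\item de Groote, Guillaume, and Salvati~\cite{GGS} matched the
  multiplicative exponential fragment with reachability in branching
  vector addition systems with states (BVASS), for which Bizi\`ere,
  Leroux, and Sutre~\cite{BLS} have recently given a decision procedure;
\item Lazi\'c and Schmitz~\cite{LS15} proved that \emph{lossy}
  reachability in BVASS and in their alternating extension is
  \Tower-complete, and hence that affine linear logic is too;
\item Tanaka~\cite{Tan} applied that theorem to classify several other
  logics without contraction.
\end{itemize}
This paper gives a simpler proof of the theorem of Lazi\'c and Schmitz
(Theorem~\ref{th-main} below).

\subsection{Lossy Branching VASS}
The main simplification is in the lower bound. The only earlier proof we
know of, that of~\cite{LS15}, combines three constructions. A weak
computer for the tower function is imported from~\cite{MM}. A hierarchy
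of systems $\mathcal B_k$ tests whether a counter is at least $\tower(k)$;
it is verified by an induction on $k$, inside which a second induction
finds exponentially many incomparable nodes and a descent argument
handles uneven splits. Finally, a Minsky machine is simulated, with an
analysis of the possible losses and incomplete transfers.

We instead put the \emph{same} parameter at both ends of a tree. A system
\emph{accepts} $N$ if, starting with $N$ in a designated counter, it can
finish with at least $N$ in that counter at every leaf. Then:
\begin{itemize}
\item accepting $N$ directly expresses that a Minsky machine halts with
  counters bounded by $N$ (Lemma~\ref{lem-minsky});
\item one more counter reduces the parameter from $2^N$ to $N$
  (Lemma~\ref{lem-log});
\item accepting $0$ is an instance of lossy reachability.
\end{itemize}
The single quantity $x\cdot2^y$ governs both the production and the
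testing of $2^N$. No separate tower computer is needed and no nodes are
counted. Incomplete transfers are dealt with once, in Lemma~\ref{lem-add}.

The gadgets themselves have precedents. The loop that doubles a counter
and then splits is the one in $\mathcal B_k$, and checking a zero test in
a side branch is also from~\cite{LS15}. Complementary counters go back to
Lipton~\cite{Lip}, and weak transfer loops are classical~\cite{MM}.
Computing a large number and later undoing the computation is the scheme
of Urquhart~\cite{Urq} and Schnoebelen~\cite{Sno}, and gaining one
exponential at a time recalls the amplifiers of~\cite{CLLLM}. Our
contribution is the decomposition above and its short verification.

For the upper bound we claim no new idea. We keep Rackoff's
induction~\cite{Rac} and the even splitting of~\cite{LS15}, but apply them
to the backward fixed-point iteration, as Lazi\'c and Schmitz later did for
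several classes of systems~\cite{LS21}. A cardinality argument then
replaces the shortening and grafting of trees.

\subsection{Provability in Substructural Logics}
The proof of Theorem~\ref{th-main} occupies Sections~\ref{sec-upb}
and~\ref{sec-lowb} and needs only the definitions of
Section~\ref{sec-abvass}. Sections~\ref{sec-ll} and~\ref{sec-rel} derive
its logical consequences from cut elimination and the soundness of phase
semantics. For the non-affine multiplicative exponential fragment, a
stronger lower bound now follows from the \textsc{Ackermann}-hardness of
VASS reachability~\cite{CO,Ler}; that result does not apply to lossy
systems or affine logic. The \textsc{Ackermann} bounds of~\cite{LS15} for
contractive logic are a separate matter, which we do not revisit.

\section{Propositional Linear Logic}\label{sec-ll}

\subsection{Sequent Calculus}
Formul\ae\ are built from literals $a,a^\bot$ with the multiplicatives
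$\otimes,\parr,\mathbf 1,\bot$, the additives $\with,\oplus,\top,\mathbf 0$,
and the exponentials $\oc,\wn$. Negation is defined by duality, and
$A\multimap B$ abbreviates $A^\bot\parr B$. Sequents are multisets. Linear
logic (LL) has the cut rule and the following rules:
\begin{gather*}
\frac{}{\vdash a,a^\bot}\qquad
\frac{}{\vdash\mathbf 1}\qquad
\frac{}{\vdash\Gamma,\top}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\\[.5em]
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\\[.5em]
\frac{\vdash\wn\Gamma,A}{\vdash\wn\Gamma,\oc A}\qquad
\frac{\vdash\Gamma,A}{\vdash\Gamma,\wn A}\qquad
\frac{\vdash\Gamma,\wn A,\wn A}{\vdash\Gamma,\wn A}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\wn A}
\end{gather*}
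Affine linear logic (LLW) also allows \emph{weakening}, from $\vdash\Gamma$
to $\vdash\Gamma,A$, for arbitrary $A$. Dropping the additives from LL and
LLW gives MELL and MELLW.

\begin{fact}[see \cite{Kop,Laf97}]\label{fc-cut}
Every sequent provable in LLW has a cut-free proof.
\end{fact}

\subsection{Phase Semantics}
Let $(M,+,0)$ be a commutative monoid and let $I\subseteq M$ satisfy
$I+M\subseteq I$. For $X\subseteq M$, put
$X^\bot=\{a\in M\mid a+X\subseteq I\}$. Sets of this form are called
\emph{closed}. The least closed set containing $X$ is $X^{\bot\bot}$, and
$X^{\bot\bot}+Y^{\bot\bot}\subseteq(X+Y)^{\bot\bot}$.

\begin{fact}[\cite{Gir,Laf97}]\label{fc-phase}
Any assignment of closed sets to the atoms extends to an assignment
$\sem{\cdot}$ of closed sets to all formul\ae\ such that
\begin{align*}
\sem{\mathbf 1}&=\{0\}^{\bot\bot},&
\sem{A\otimes B}&=(\sem A+\sem B)^{\bot\bot},\\
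\sem{\oc A}&=(\sem A\cap\{0\})^{\bot\bot},&
\sem{A\multimap B}&=\{a\mid a+\sem A\subseteq\sem B\},
\end{align*}
and $0\in\sem A$ whenever $A$ is provable in LLW.
\end{fact}

\section{Alternating Branching VASS}\label{sec-abvass}

\subsection{Definitions}
An \emph{alternating branching VASS with full zero tests} (\abv) consists
of a finite set $Q$ of states, a finite set $C$ of counters, and finitely
many rules. Its \emph{dimension} is $d=|C|$. A \emph{configuration} is a
pair $(q,v)\in Q\times\N^C$, and $e_x$ is the unit vector of the
counter~$x$. A \emph{deduction tree} is a finite tree labelled by
configurations, with its root at the top, in which each inner node obeys
a rule as follows:
\[
\begin{array}{llll}
\text{kind}&\text{rule}&\text{node}&\text{children}\\\hline
\text{unary}&q\xrightarrow{u}q_1&(q,v)&(q_1,v+u)\\
\text{split}&q\to q_1+q_2&(q,v_1+v_2)&(q_1,v_1),\ (q_2,v_2)\\
\text{fork}&q\to q_1\wedge q_2&(q,v)&(q_1,v),\ (q_2,v)\\
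\text{full zero test}&q\xrightarrow{=\zero}q_1&(q,\zero)&(q_1,\zero)
\end{array}
\]
Here $u\in\mathbb Z^C$ is written in binary. A \emph{BVASS} has only unary
and split rules. In a \emph{lossy} deduction tree, a node $(q,v+e_x)$ may
also have the single child $(q,v)$, for any $q$ and $x$.

\subsection{Decision Problems}
Given a set $Q_\ell\subseteq Q$ of leaf states, let $W$ be the set of root
labels of lossy deduction trees with all leaves in $Q_\ell\times\{\zero\}$.
This set is upward closed. \emph{Lossy reachability} asks, given the
system, $Q_\ell$, and a state $q_r$, whether $(q_r,\zero)\in W$.

A \emph{covering tree} is a deduction tree without losses whose leaves
all lie in $Q_\ell\times\N^C$. \emph{In a system without full zero tests,
$W$ is the set of root labels of covering trees.} Indeed, the leaves of a
covering tree can be emptied by losses. Conversely, a loss can be removed
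by carrying the extra unit down to the leaves, into both children of a
fork and one child of a split.

\subsection{Computational Complexity}
Let $\tower(0)=1$ and $\tower(k+1)=2^{\tower(k)}$. A problem is in \Tower\
if it is solvable in time $\tower(f(n))$ for some elementary $f$. The
class is closed under elementary many-one reductions, which are the ones
used to define completeness~\cite{Sch}.

\begin{theorem}[Lazi\'c and Schmitz~\cite{LS15}]\label{th-main}
Lossy reachability is \Tower-complete, both for BVASS and for \abv. In
fixed dimension $d$, it is in \textsc{PTime} for $d=0$ and in
$d$-\textsc{ExpTime} for $d\geq1$.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{th-upb} and~\ref{th-lowb}.
\end{proof}

\section{Relationships Between LL and \abv}\label{sec-rel}

Reductions in both directions are known~\cite{Kop,GGS,LS15}. We prove the
two that we need.

\subsection{From LLW to \abv}
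As in~\cite{LS15}, reusable formul\ae\ are kept in the state.

\begin{proposition}\label{prop-to}
LLW provability reduces in exponential time to lossy \abv\ reachability.
\end{proposition}
\begin{proof}
Given $F$, take its subformul\ae\ as counters, so that vectors are
multisets $\Gamma$ of subformul\ae. The main states are the sets $\Psi$ of
subformul\ae\ of the form $\wn A$. The root state adds $F$ and moves to
$\emptyset$. From $\Psi$ the system can perform the following operations,
using intermediate states and returning to $\Psi$ unless stated otherwise:
\begin{enumerate}
\item remove $a$ and $a^\bot$, or $\mathbf 1$, or $\top$, and move to the
  unique leaf state;
\item remove $\bot$; or remove $A\parr B$ and add both $A$ and $B$; or
  remove $A\oplus B$ and add one of them;
\item remove $A\otimes B$ and split, or remove $A\with B$ and fork; then
  add $A$ in one branch and $B$ in the other;
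\item remove $\oc A$, pass a full zero test, and add $A$;
\item add $A$, provided $\wn A\in\Psi$;
\item remove $\wn A$ and move to $\Psi\cup\{\wn A\}$.
\end{enumerate}
Read $(\Psi,\Gamma)$ as $\vdash\Psi,\Gamma$. Each operation is then a
derived rule of LLW: losses, wherever they occur, are weakenings, and the
copies of formul\ae\ of $\Psi$ needed in (3) and~(5) come from
contraction. So $F$ is provable if the instance is positive.

Conversely, say that $(\Psi,\Gamma)$ \emph{dominates} a multiset $\Delta$
of subformul\ae\ if the $\wn$-formul\ae\ of $\Delta$ belong to $\Psi$ and
its other formul\ae\ form a submultiset of $\Gamma$. We show by induction
on a cut-free proof of $\vdash\Delta$ that every such configuration is
in~$W$. If the last rule is a weakening or a contraction, the
configuration dominates the premise. Otherwise, lose the surplus of
$\Gamma$, apply the matching operation among (1)--(5), and apply (6) to
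each $\wn$-formula just added. This leads to the leaf state or to
configurations that dominate the premises. Finally $(\emptyset,F)$
dominates $F$, after one use of (6) if $F$ is a $\wn$-formula, and
Fact~\ref{fc-cut} concludes.
\end{proof}

\subsection{From BVASS to MELL}
Using a phase model to recover a computation from a proof is a method of
Lafont~\cite{Laf96}. Here it handles all the logics at once.

\begin{proposition}\label{prop-from}
From an instance of lossy BVASS reachability, one can compute in
exponential time a formula $F$ that is provable in MELL if the instance
is positive, and unprovable in LLW otherwise.
\end{proposition}
\begin{proof}
Treat losses as unary rules $q\xrightarrow{-e_x}q$. Take states and
counters as atoms, and let $\enc v$ be the tensor product of $v(x)$ copies
of each counter $x$, with $\enc\zero=\mathbf 1$. Write $u=u^+-u^-$ with
$u^+,u^-\in\N^C$ of disjoint supports. Let $\Theta$ consist of
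\begin{align*}
&q&&\text{for each }q\in Q_\ell,\\
&\bigl(\enc{u^-}\otimes(\enc{u^+}\multimap q_1)\bigr)\multimap q
  &&\text{for each rule }q\xrightarrow{u}q_1,\\
&(q_1\otimes q_2)\multimap q&&\text{for each rule }q\to q_1+q_2.
\end{align*}
Put $G=\bigotimes_{A\in\Theta}\oc A$ and $F=G\multimap q_r$. If
$(q,v)\in W$, then $\vdash G^\bot,\enc v^\bot,q$ is provable in MELL, by
induction on the tree: $G$ can be duplicated and discarded, and each node
uses the corresponding member of $\Theta$ once. (At a unary node,
$v\geq u^-$ and $v+u=(v-u^-)+u^+$.) This proves the first assertion.

For the second, let $M$ be the free commutative monoid on $C\uplus Q$. Let
$I$ consist of the elements $v+q$ with $(q,v)\in W$, and of all elements
with at least two occurrences of states. Since $W$ is upward closed,
$I+M\subseteq I$. Set $\sem x=\{e_x\}^{\bot\bot}$ and $\sem q=\{q\}^\bot$.
Then $\sem{\enc v}=\{v\}^{\bot\bot}$, and $\sem q$ consists of the vectors
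$v$ with $(q,v)\in W$ and of all elements in which a state occurs.

As $\sem q$ is closed, to get $0\in\sem A$ for all $A\in\Theta$ it suffices
to check, for the three kinds of formul\ae\ respectively, that
\[
0\in\sem q,\qquad
a+u^+\in\sem{q_1}\Rightarrow a+u^-\in\sem q,\qquad
\sem{q_1}+\sem{q_2}\subseteq\sem q.
\]
These conditions are trivial on elements in which a state occurs, and on
vectors they hold by the definition of $W$. Hence $0\in\sem G$. If $F$ is
provable in LLW, then Fact~\ref{fc-phase} gives $0\in\sem{q_r}$, that is,
$(q_r,\zero)\in W$.
\end{proof}

By Fact~\ref{fc-cut}, MELLW and LLW prove the same formul\ae\ without
additives. Theorem~\ref{th-main} and the two propositions therefore give:

\begin{corollary}
Provability is \Tower-complete in LLW and MELLW, and \Tower-hard in MELL.
\end{corollary}

\section{\Tower\ Upper Bounds}\label{sec-upb}

Consider first a system without full zero tests. Let $n=|Q|$, and let
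$m\geq1$ bound the absolute values of the entries in its unary rules. Let
$W_h$ be the set of root labels of covering trees of height at most $h$.
The chain $W_0\subseteq W_1\subseteq\cdots$ has union $W$. Since $W_{h+1}$
is obtained from $W_h$ by an operation independent of $h$, the chain
grows strictly until it reaches $W$. Define
\[
H(0)=n,\qquad H(d+1)=H(d)+n\bigl(m2^{H(d)}\bigr)^{d+1}.
\]

\begin{lemma}\label{lem-height}
In dimension $d$, we have $W=W_{H(d)}$.
\end{lemma}
\begin{proof}
We use induction on $d$. In dimension $0$ there are only $n$
configurations, so the chain grows at most $n$ times.

In dimension $d+1$, put $h=H(d)$, and suppose that $(q,v)\in W$ has
$v(x)\geq m2^h$ for some counter $x$. Erase $x$ from the system. The image
of $(q,v)$ still has a covering tree, and by induction it has one of
height at most $h$. Restore $x$ in this tree from the root downwards,
lifting each unary rule arbitrarily and dividing $x$ as evenly as possible
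at splits. At depth $j\leq h$ the value of $x$ is at least $m2^{h-j}$,
since a step at worst halves it (rounding down) or subtracts $m$. The
result is thus a covering tree, and $(q,v)\in W_h$.

Consequently $W\setminus W_h$ has at most $n(m2^h)^{d+1}$ elements, and the
chain grows at most that many times after $W_h$.
\end{proof}

\begin{theorem}\label{th-upb}
Lossy \abv\ reachability is in \Tower. In fixed dimension $d$, it is in
\textsc{PTime} for $d=0$ and in $d$-\textsc{ExpTime} for $d\geq1$.
\end{theorem}
\begin{proof}
Without full zero tests, Lemma~\ref{lem-height} lets us look for a
covering tree with root $(q_r,\zero)$ and all counters at most $mH(d)$.
This is a least fixed-point computation over $n(mH(d)+1)^d$ configurations,
and takes time polynomial in that number and in the input size. The
number $k=n+d\lceil\log_2m\rceil+d+1$ is polynomial in the input size. For
$i<d$ we have $H(i+1)\leq2^{kH(i)}$, hence $2kH(i+1)\leq2^{2kH(i)}$. So
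$H(d)$ is at most the $d$-fold exponential of $2kn$, and the stated bounds
follow.

Full zero tests are handled by saturation, as suggested in~\cite{LS15}.
Delete them, and write $W(L)$ for the set $W$ of the remaining system with
leaf states $L$. Start from $L=Q_\ell$. As long as some deleted rule
$q\xrightarrow{=\zero}q_1$ has $q\notin L$ and $(q_1,\zero)\in W(L)$, add
$q$ to $L$. Throughout, $L\times\{\zero\}\subseteq W$, so
$W(L)\subseteq W$. At the end, $W(L)$ contains $Q_\ell\times\{\zero\}$ and
is closed under losses and all the original rules, so $W(L)=W$. This takes
$O(n^2)$ calls to the previous algorithm, in the same dimension.
\end{proof}

\section{\Tower\ Lower Bounds}\label{sec-lowb}

All trees in this section are without losses. We write the name of a
counter for its value at the node under discussion.

\subsection{Weak Additions}
A \emph{BVASS with additions} may also have rules
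$q\xrightarrow{x\add z}q_1$, where $x$ and $z$ are counters, possibly equal.
Such a rule gives a node $(q,v)$ a single child $(q_1,v+ke_x)$, for any
$k$ with $0\leq k\leq v(z)$.

\begin{lemma}\label{lem-add}
Additions can be eliminated in logarithmic space, doubling the dimension
and preserving the existence of a covering tree with root $(q_r,\zero)$.
\end{lemma}
\begin{proof}
Give each counter $z$ a fresh companion $z'$. Replace each rule
$q\xrightarrow{x\add z}q_1$ by a path
$q\xrightarrow{\zero}s_1\xrightarrow{\zero}s_2\xrightarrow{\zero}q_1$
through fresh non-leaf states, with the loops
\[
s_1\xrightarrow{-e_z+e_{z'}}s_1,\qquad
s_2\xrightarrow{-e_{z'}+e_z+e_x}s_2.
\]
An addition of $k$ is simulated by taking each loop $k$ times, which
leaves the companions at zero.

Conversely, in a covering tree of the new system, merge every counter
with its companion by summing their values. The original unary and split
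steps remain valid. A passage from $q$ to $q_1$ that takes the second loop
$k$ times adds $ke_x$ to the merged vector, and $k$ is at most the value of
$z+z'$ on entry. It is therefore a valid addition step.
\end{proof}

A \emph{pointed system} is a BVASS with additions, together with a
designated counter $x$ and two distinct states, the \emph{source} $r$ and
the \emph{target} $t$, such that no rule leaves $t$. It \emph{accepts}
$N\in\N$ if it has a deduction tree with root $(r,Ne_x)$ in which every
leaf has state $t$ and satisfies $x\geq N$. In particular, it accepts $0$
exactly when it has a covering tree with root $(r,\zero)$ for
$Q_\ell=\{t\}$.

\subsection{Bounded Minsky Machines}
A Minsky machine $\M$ has rules that increment a counter, decrement it,
or test it for zero. It has an initial state $q_0$ and a halting state
$q_H$ that no rule leaves. It \emph{halts within $N$} if it has a run from
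$q_0$, with all counters zero, to $q_H$, in which no counter exceeds $N$.

\begin{fact}[see \cite{Sch}]\label{fc-minsky}
Given $\M$ and $K$ in unary, it is \Tower-hard to decide whether $\M$
halts within $\tower(K)$.
\end{fact}
\noindent This is the usual simulation of a Turing machine by three
counters, whose values are exponential in the space used.

\begin{lemma}\label{lem-minsky}
From $\M$ one can compute in logarithmic space a pointed system that,
for every $N$, accepts $N$ if and only if $\M$ halts within $N$.
\end{lemma}
\begin{proof}
The counters are the designated counter $x$ and a pair $c,\hat c$ for each
counter $c$ of $\M$. The target is $q_H$. From a fresh source, a path of
additions $\hat c\add x$, one for each $c$, leads to $q_0$. A rule of $\M$
from $q$ to $q_1$ is translated as follows, with a fresh state $s$ for each
test:
\begin{align*}
\text{increment of }c:&\quad q\xrightarrow{e_c-e_{\hat c}}q_1,\\
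\text{decrement of }c:&\quad q\xrightarrow{e_{\hat c}-e_c}q_1,\\
\text{zero test of }c:&\quad q\xrightarrow{x\add\hat c}s,\qquad s\to q_1+q_H.
\end{align*}

If $\M$ halts within $N$, set each $\hat c$ to $N$ and follow the run,
keeping $c+\hat c=N$ and $x=N$. At a zero test, raise $x$ to $2N$ and split
off the leaf $(q_H,Ne_x)$.

Conversely, take a tree accepting $N$, and follow the first child at every
split. From $q_0$ on, this branch spells out a path of $\M$ ending in
$q_H$. At each point, let $\nu(c)$ be the number of increments of $c$ so far
minus the number of decrements. Splits can only lower counters, so
\[
0\leq c\leq\nu(c),\qquad 0\leq\hat c\leq N-\nu(c).
\]
Hence $0\leq\nu(c)\leq N$. At a zero test of $c$, the counter $x$ gains at
most $N-\nu(c)$ and then gives at least $N$ to the second child, which is
a leaf. It thus drops by at least $\nu(c)$. Nothing else changes $x$, which
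starts at $N$ and ends at $N$ or more. So $\nu(c)=0$ at every zero test of
$c$, and the path is a run of $\M$ with counter values $\nu$.
\end{proof}

\subsection{Removing One Exponential}
Let $\A$ be a pointed system with source $r$, target $t$, and designated
counter $x$. The pointed system $\A'$ extends it with a fresh designated
counter $y$, a fresh source $r'$, a fresh target $t'$, four more fresh
states, and the rules
\begin{gather}
r'\xrightarrow{e_x}p,\qquad
p\xrightarrow{-e_y}p'\xrightarrow{x\add x}p,\qquad
p\xrightarrow{\zero}r,\label{eq-pro}\\
t\xrightarrow{e_y}s\xrightarrow{y\add y}s',\qquad
s'\to t+t,\qquad
t\xrightarrow{-e_x}t'.\label{eq-epi}
\end{gather}
The loop in~\eqref{eq-pro} spends one unit of $y$ to double $x$. The loop
in~\eqref{eq-epi} is meant to undo this in each of two children.

\begin{lemma}\label{lem-log}
For every $N\in\N$:
\begin{enumerate}
\item if $\A$ accepts $2^N$, then $\A'$ accepts $N$;
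\item if $\A'$ accepts $N$, then $\A$ accepts some $a\leq2^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use~\eqref{eq-pro} to go from $(r',Ne_y)$ to $(r,2^Ne_x)$, and
continue with a tree of $\A$ accepting $2^N$. Its leaves have state $t$,
with $y=0$ and $x\geq2^N$. From state $t$ with $y=j<N$ and $x\geq2^{N-j}$,
the loop in~\eqref{eq-epi} can produce two nodes with state $t$, $y=j+1$,
and $x\geq2^{N-j-1}$. Once $y=N$ we have $x\geq1$ and can move to $t'$.

For (2), take a tree of $\A'$ accepting $N$. We claim that
\begin{equation}\label{eq-inv}
x\cdot2^y\geq2^N\quad\text{at every node with state }t.
\end{equation}
We argue from the leaves upwards. If the node moves to $t'$, then
$x\geq1$, and $y\geq N$ because its child is a leaf. Otherwise it leads to
two nodes with state $t$ whose values satisfy $x_1+x_2=x$ and
$y_1+y_2\leq2y+2$. By the induction hypothesis and the inequality of
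arithmetic and geometric means,
\[
2^{2N}\leq x_1x_2\,2^{y_1+y_2}\leq(x/2)^2\,2^{2y+2}=(x\cdot2^y)^2,
\]
which proves~\eqref{eq-inv}.

The tree begins with a path of rules from~\eqref{eq-pro}, ending in some
node $(r,ae_x+be_y)$. After the first rule $x\cdot2^y=2^N$, and a turn of
the loop cannot increase this product, so $a\cdot2^b\leq2^N$. Take the
subtree at that node, and cut each branch at its first node with state $t$;
there is one, since $t'$ is entered only from $t$. What remains uses only
rules of $\A$, which never increase $y$. Its leaves therefore have
$y\leq b$, and so $x\geq2^{N-b}\geq a$ by~\eqref{eq-inv}. Erasing $y$ gives a
tree of $\A$ accepting $a$.
\end{proof}

\begin{theorem}\label{th-lowb}
Lossy BVASS reachability is \Tower-hard.
\end{theorem}
\begin{proof}
Given $\M$ and $K$ as in Fact~\ref{fc-minsky}, let $\A_0$ be the system of
Lemma~\ref{lem-minsky}, and let $\A_{i+1}=\A_i'$. Iterating $N\mapsto2^N$
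exactly $K+1$ times from $0$ yields $\tower(K)$.

If $\M$ halts within $\tower(K)$, then $\A_0$ accepts $\tower(K)$, and
$\A_{K+1}$ accepts $0$ by Lemma~\ref{lem-log}(1). If $\A_{K+1}$ accepts $0$,
then by Lemma~\ref{lem-log}(2) the system $\A_0$ accepts some
$N\leq\tower(K)$, so $\M$ halts within $\tower(K)$. Lemma~\ref{lem-add}
turns the question whether $\A_{K+1}$ accepts $0$ into an instance of lossy
BVASS reachability. As $\A_{K+1}$ is $\A_0$ plus $K+1$ copies of the same
eight rules, the reduction runs in logarithmic space.
\end{proof}

\section{Concluding Remarks}

The shorter proof costs nothing in the number of counters per
exponential. For a three-counter machine, the reduction uses $2K+16$
counters, the same rate $2K+O(1)$ as in~\cite{LS15}, whereas the upper
bound spends one exponential per counter. In our proof the factor $2$
comes entirely from Lemma~\ref{lem-add}: with additions as primitives, one
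counter per exponential is enough. We do not know whether this rate can
be achieved by plain BVASS.

\end{document}
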